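\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}\,}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf A short proof of the extended Kolmogorov and Krein theorems
on error-free prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $B$ be a wide sense stationary process, in discrete or continuous time,
and suppose that $B(0)$ is to be approximated linearly, with a penalty for
the energy of the approximation. Ibragimov, Kabluchko and Lifshits determined
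when the observations up to time $t$ serve this purpose as well as the whole
process does.

We give a short proof of their theorem, for an arbitrary spectral measure and
an arbitrary linear filter. The Hardy space factorizations of the original
proof are replaced by one orthogonality relation for an innovation of $B$.
\end{abstract}

\section{Introduction and problem setting}

\subsection{Motivating example}

Let $(B(t))_{t\in\Theta}$, where $\Theta=\Z$ or $\Theta=\R$, be a centered
complex-valued wide sense stationary process. When $\Theta=\R$, it is assumed
to be mean square continuous.

\begin{example} {\rm (Kinetic energy, \cite{KabLi,IKL}).
Let $\Theta=\R$ and $\alpha>0$. Suppose that a differentiable process $X$,
jointly stationary with $B$, follows $B$ at the cost
\[
   \E|X(0)-B(0)|^2+\alpha^2\,\E|X'(0)|^2 .
\]
The cheapest choice is $X(0)=\frac1{2\alpha}\int_\R e^{-|s|/\alpha}B(s)\,ds$,
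a formula involving the whole future of $B$. Can the same cost be reached if
the observations stop at a finite time $t$?
}
\end{example}

Ibragimov, Kabluchko and Lifshits \cite[Theorems 5.3 and 5.4]{IKL} answered this
question for every energy defined by a linear filter, thereby extending the
theorems of Kolmogorov \cite{Kolm} and Krein \cite{Krein}. Their result is stated
below as Theorems \ref{t:discr} and \ref{t:cont}. Its proof in \cite{IKL}, the only
earlier one known to us, writes the spectral density through an outer function,
continues the optimal filter to a disc or a half-plane, and bounds the continuation
by inner--outer factorization. In continuous time it then uses the Fourier
representation of the Hardy class to join the two half-planes.

Our proof needs none of these steps. We test the optimal filter against a single
innovation of the process, and orthogonality shows that a certain Fourier transform
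has bounded support. In discrete time this already gives the answer. In continuous
time we apply the same observation to the powers of the filter and take $n$-th roots.

Several ingredients are borrowed. Innovation spaces go back to Wold and Kolmogorov,
see \cite{Doob,Roz}, and in continuous time to Hanner \cite{Han}. Bounding a function
through its powers is an old device. The closest instance we know is de Branges'
argument \cite[Theorem XI]{dB} for entire functions of zero type, reproduced in
\cite[proof of Theorem A]{MP}. The link between exponential type and the intersection
of past and future was studied by Levinson and McKean \cite{LM}. The completion of the
square in Subsection \ref{ss:anal} and the use of the Paley--Wiener theorem for
sufficiency follow \cite{IKL}, but no result of that article is assumed.

\subsection{Spectral representation and classical facts}

Let $\mu$ be the spectral measure of $B$. It is a finite measure on $[-\pi,\pi)$ if
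$\Theta=\Z$ and on $\R$ if $\Theta=\R$; integrals in $u$ are taken over this set.
Let $f_a$ be the density of the absolutely continuous part of $\mu$. All time
parameters $r,s,t$ belong to $\Theta$.

Denote by $H$ the closed linear span of all the variables $B(s)$, and by $H_t$ that
of the $B(s)$ with $s\le t$. Put $e_s(u):=e^{isu}$. The correspondence
$B(s)\leftrightarrow e_s$ extends to an isometry of $H$ onto $\LL:=L_2(\mu)$, which
maps $H_t$ onto
\[
   \LL(t):=\overline{\rm span}\{e_s,\ s\le t\}.
\]
Multiplication by $e_r$ is a unitary operator in $\LL$, and
\begin{equation}\label{shift}
   e_r\,\LL(t)=\LL(t+r).
\end{equation}

We use three classical facts.
\medskip

\noindent{\bf (K)} {\it Kolmogorov--Krein criterion}
(\cite{Kolm,Krein}; see \cite[Chapter XII]{Doob}). Let
\[
   J:=\int_{-\pi}^{\pi}|\ln f_a(u)|\,du \ \ \text{ if }\Theta=\Z,
   \qquad
   J:=\int_\R\frac{|\ln f_a(u)|}{1+u^2}\,du \ \ \text{ if }\Theta=\R.
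\]
Then $\LL(0)=\LL$ iff $J=\infty$.
\medskip

\noindent{\bf (F)} {\it Fourier inversion.} Let $\nu$ be a finite signed measure such
that $c(s):=\int e^{-isu}\,\nu(du)$ vanishes whenever $|s|\ge T$. Then $\nu$ has the
Lebesgue density
\[
   \frac1{2\pi}\sum_{|s|<T}c(s)e^{isu} \ \ \text{ if }\Theta=\Z,
   \qquad
   \frac1{2\pi}\int_{|s|<T}c(s)e^{isu}\,ds \ \ \text{ if }\Theta=\R.
\]
In particular, $\nu=0$ if $T\le0$.
\medskip

\noindent{\bf (PW)} {\it Paley--Wiener theorem} (\cite[Theorem 6.8.1]{Boas}).
An entire function of exponential type at most $T$ that is square integrable on $\R$
has the form $\int_{-T}^T a(s)e^{isz}\,ds$ with $a\in L_2[-T,T]$. Here type at most $T$
means growth $O(e^{(T+\varepsilon)|z|})$ for every $\varepsilon>0$.
\medskip

All three are also used in \cite{IKL}. The only role of (K) here is to express the
alternative $\LL(0)=\LL$ or $\LL(0)\ne\LL$ in terms of $f_a$.

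\subsection{Probabilistic problem setting}

Let $\ell$ be an arbitrary complex-valued Borel function. The linear filter $L$ with
frequency characteristic $\ell$ is the operator in $H$ that corresponds to
multiplication by $\ell$ in $\LL$. Kinetic energy is the case $\ell(u)=i\alpha u$.
We set $\E|LY|^2=\infty$ when $Y$ is outside the domain of $L$, and define
\[
   \sigma^2(t):=\inf_{Y\in H_t}\left\{\E|Y-B(0)|^2+\E|LY|^2\right\}.
\]
The same infimum over $Y\in H$ is denoted by $\sigma^2(\infty)$. The problem is to
decide when $\sigma^2(t)=\sigma^2(\infty)$.

\subsection{Analytic problem setting}\label{ss:anal}

Introduce the function
\[
   \psi(u):=\frac1{1+|\ell(u)|^2}\,,\qquad 0<\psi(u)\le1.
\]
If $Y\in H$ corresponds to $\phi\in\LL$, the cost of $Y$ equals
\[
   \int\left(|\phi-1|^2+|\ell\phi|^2\right)d\mu
   =\int(1-\psi)\,d\mu+\int\frac{|\phi-\psi|^2}{\psi}\,d\mu .
\]
Hence $\sigma^2(\infty)=\int(1-\psi)\,d\mu$. The last integral in the display vanishes
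for $\phi=\psi$, and it is never smaller than $\|\phi-\psi\|_\LL^2$. Since $\LL(t)$ is
closed, we obtain
\begin{equation}\label{reduction}
   \sigma^2(t)=\sigma^2(\infty)\quad\Longleftrightarrow\quad\psi\in\LL(t).
\end{equation}

\section{Innovation spaces}

For both kinds of time, consider the innovations over an interval of unit length,
\[
   \NN_r:=\LL(r)\ominus\LL(r-1).
\]
We need three facts about these spaces. Their proofs, a few lines each, are given in
Section \ref{s:proofs}. The first one is standard.

\begin{prop}\label{p:basic}
{\rm(i)} For every $t$ we have
$\LL=\LL(t)\oplus\NN_{t+1}\oplus\NN_{t+2}\oplus\cdots$.
If $\LL(0)\ne\LL$, then $\NN_0\ne\{0\}$.

{\rm(ii)} If $\phi\in\LL(t)$ is bounded, then $\phi\,\LL(r)\subset\LL(t+r)$ for all $r$.
In particular, $\phi^n\in\LL(nt)$ for $n=0,1,2,\dots$
\end{prop}

The second one is the orthogonality relation on which the proof rests.

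\begin{prop}\label{p:key}
Let $\phi\in\LL(t)$ be bounded and real, and let $x\in\NN_r$. Then
\[
   \int e^{-isu}\,\phi(u)\,|x(u)|^2\,\mu(du)=0\qquad\text{whenever } |s|\ge t+1.
\]
\end{prop}

The third one takes care of the singular part of $\mu$.

\begin{prop}\label{p:null}
If $h\in\LL$ vanishes Lebesgue-a.e., then $h\in\LL(t)$ for every $t$.
\end{prop}

\section{The extended Kolmogorov and Krein theorems}

\subsection{Discrete time}

\begin{thm}\label{t:discr}
Let $\Theta=\Z$ and $t\in\Z$. Then $\sigma^2(t)=\sigma^2(\infty)$ iff either $J=\infty$,
or $J<\infty$, $t\ge0$, and $\frac1{1+|\ell|^2}$ coincides Lebesgue-a.e. with a
trigonometric polynomial of degree at most $t$.
\end{thm}

\begin{proof}
If $J=\infty$, then $\LL(t)=\LL$ by (K) and \eqref{shift}, and \eqref{reduction}
applies. Let $J<\infty$. By (K) and Proposition \ref{p:basic}(i), there is a unit
vector $x\in\NN_0$.

Suppose that $\psi\in\LL(t)$. Proposition \ref{p:key} for the function $1\in\LL(0)$,
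together with (F), gives $|x(u)|^2\mu(du)=du/2\pi$. The same proposition for $\psi$
now says that the Fourier coefficients of $\psi$ with $|s|\ge t+1$ vanish. Thus $\psi$
is Lebesgue-a.e. a trigonometric polynomial of degree at most $t$. Since $\psi>0$, we
must have $t\ge0$.

Conversely, let $\psi$ be Lebesgue-a.e. equal to such a polynomial $P$. Then
$P\in\LL(t)$ by definition and $\psi-P\in\LL(t)$ by Proposition \ref{p:null}.
Hence $\psi\in\LL(t)$.
\end{proof}

\subsection{Continuous time}

\begin{thm}\label{t:cont}
Let $\Theta=\R$ and $t\in\R$. The equality
\[
   \sigma^2(t)=\sigma^2(\infty)=\int\frac{|\ell(u)|^2}{1+|\ell(u)|^2}\,\mu(du)
\]
holds iff one of the following conditions is satisfied:

\noindent{\rm(a)} $J=\infty$;

\noindent{\rm(b)} $J<\infty$, $t>0$, and $\frac1{1+|\ell|^2}$ coincides Lebesgue-a.e.
on $\R$ with an entire function of exponential type at most $t$;

\noindent{\rm(c)} $J<\infty$, $t=0$, and $|\ell|$ is Lebesgue-a.e. constant.
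\end{thm}

\begin{proof}
The case $J=\infty$ is settled as before. Let $J<\infty$ and take a unit vector
$x\in\NN_0$. Then $\nu(du):=|x(u)|^2\mu(du)$ is a probability measure.
\medskip

{\it Necessity.} Suppose that $\psi\in\LL(t)$. For $n=0,1,2,\dots$ we have
$\psi^n\in\LL(nt)$ by Proposition \ref{p:basic}(ii). By Proposition \ref{p:key},
\[
   c_n(s):=\int e^{-isu}\,\psi(u)^n\,\nu(du)=0\qquad\text{whenever } |s|\ge nt+1.
\]
If $t<0$, then for large $n$ this includes $s=0$, whereas $c_n(0)>0$. Hence $t\ge0$.

By (F), the measure $\psi^n\nu$ has as its density the restriction to $\R$ of the
entire function
\[
   F_n(z):=\frac1{2\pi}\int_{|s|<nt+1}c_n(s)\,e^{isz}\,ds .
\]
Thus $F_0\not\equiv0$, and $F_n=\psi^nF_0$ Lebesgue-a.e. on $\R$. The zeros of $F_0$ are
isolated, so the meromorphic function $\Psi:=F_1/F_0$ equals $\psi$ Lebesgue-a.e.
By the identity theorem, $\Psi^nF_0=F_n$ at every $z\in\C$ with $F_0(z)\ne0$.
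Since $|c_n|\le1$, at such points
\[
   |\Psi(z)|^n\,|F_0(z)|=|F_n(z)|\le(nt+1)\,e^{(nt+1)|\Im z|}.
\]
Taking $n$-th roots and letting $n\to\infty$, we get
\begin{equation}\label{bound}
   |\Psi(z)|\le e^{t|\Im z|}.
\end{equation}
Therefore the singularities of $\Psi$ are removable, and \eqref{bound} holds on all
of $\C$. For $t>0$ this gives (b). For $t=0$ it gives (c), by Liouville's theorem.
\medskip

{\it Sufficiency.} Let $\Psi$ be the entire function, constant in case (c), that
equals $\psi$ Lebesgue-a.e. By continuity, $|\Psi|\le1$ on $\R$. Proposition
\ref{p:null} gives $\psi-\Psi\in\LL(t)$, so it remains to show that $\Psi\in\LL(t)$.
In case (c) this is clear. In case (b), (PW) yields for every $\delta>0$
\[
   \Psi_\delta(u):=\Psi(u)\,\frac{\sin\delta u}{\delta u}
   =\int_{-t-\delta}^{t+\delta}a(s)\,e_s(u)\,ds,\qquad u\in\R,
\]
with an integrable function $a$. By Fubini's theorem, every vector orthogonal to
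$\LL(t+\delta)$ is orthogonal to $\Psi_\delta$. Hence $\Psi_\delta\in\LL(t+\delta)$,
and $e_{-\delta}\Psi_\delta\in\LL(t)$ by \eqref{shift}. As $\delta\to0$, the functions
$e_{-\delta}\Psi_\delta$ tend to $\Psi$ pointwise and boundedly, hence in $\LL$.
Thus $\Psi\in\LL(t)$.
\end{proof}

\begin{rem}{\rm
The words ``Lebesgue-a.e.'' are left implicit in part (b) of \cite[Theorem 5.4]{IKL}.
They cannot be dropped, because changing $\ell$ on a set that is null for both $\mu$
and Lebesgue measure does not change the problem. The exceptional set is allowed to
carry the whole singular part of $\mu$.
}
\end{rem}

\section{Proofs for innovation spaces}\label{s:proofs}

\begin{proof}[ of Proposition \ref{p:basic}]
(i) We have $\LL(t+k)=\LL(t)\oplus\NN_{t+1}\oplus\dots\oplus\NN_{t+k}$, and the union
of these spaces over $k\ge1$ is dense in $\LL$. If $\LL(0)\ne\LL$, it follows that
some $\NN_k$ is non-zero. By \eqref{shift}, so is $\NN_0=e_{-k}\NN_k$.

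(ii) For $s\le r$ we have $\phi\,e_s\in\LL(t+s)\subset\LL(t+r)$ by \eqref{shift}.
Multiplication by $\phi$ is a bounded operator, so this inclusion extends to the
closed span $\LL(r)$. The statement on powers follows by induction from $1\in\LL(0)$.
\end{proof}

\begin{proof}[ of Proposition \ref{p:key}]
The integral is the scalar product $(\phi x,\,e_sx)_\LL$. Here $\phi x\in\LL(r+t)$ by
Proposition \ref{p:basic}(ii), while $e_sx\perp\LL(r+s-1)$ by \eqref{shift}. Hence the
integral vanishes for $s\ge t+1$. As $\phi$ is real, complex conjugation gives the
same for $-s\ge t+1$.
\end{proof}

\begin{proof}[ of Proposition \ref{p:null}]
Let $x\in\NN_r$. By Proposition \ref{p:key} for the function $1\in\LL(0)$ and by (F),
the measure $|x|^2\mu$ is absolutely continuous. Therefore $x=0$ $\mu$-a.e. on the
Lebesgue null set $\{h\ne0\}$, and $(h,x)_\LL=0$. So $h$ is orthogonal to every
$\NN_r$, and Proposition \ref{p:basic}(i) gives $h\in\LL(t)$.
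\end{proof}

\end{document}
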